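\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\eps{\varepsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\om{\omega}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\Sub{{\mathcal S}}
\def\Mart{{\mathcal M}}
\def\one{{\mathbf 1}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\bff{{\mathbf f}}
\def\bg{{\mathbf g}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\bF{{\mathbf F}}
\def\Hb{\overline H}
\def\Lb{\overline L}
\def\ub{\overline u}
\def\gb{\overline g}
\DeclareMathOperator{\osc}{osc}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
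\newtheorem{Notation}[Theorem]{\bf Notation}
\numberwithin{equation}{section}

\title[Homogenization rate for systems with fast switching]
{The optimal homogenization rate for weakly coupled Tonelli systems with fast switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic homogenization of first order weakly coupled
Hamilton--Jacobi systems with Tonelli Hamiltonians and positive
switching rates of order $1/\eps$. We prove that the error is
$O(\eps\log(1/\eps))$, where the known bound was $O(\eps^{1/3})$, and
that, unlike for a single equation, the logarithm cannot be removed.
The proof is set on the space of switching paths. Its main step
upgrades the estimate of subsolutions by the expected action to a
deviation inequality with constants independent of the time horizon.
\end{abstract}

\maketitle

\section{Introduction}

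We are concerned with the speed of convergence, as $\eps\to0$, of the
solutions to the weakly coupled system
\begin{equation}\label{HJe}\tag{HJ$\eps$}
\left\{\begin{array}{ll}
\partial_t u^\eps_i+H_i\big(\frac x\eps,Du^\eps_i\big)+\frac1\eps\,\La^i\cdot\bu^\eps=0
 &\hbox{in }\R^N\times(0,+\infty),\\[3pt]
u_i^\eps(\cdot,0)=g_i&\hbox{in }\R^N,
\end{array}\right.
\end{equation}
where $i=1,\dots,M$ and $\bu^\eps=(u^\eps_1,\dots,u^\eps_M)$. The $H_i$
are arbitrary Tonelli Hamiltonians, periodic in the state variable.
The $\La^i$ are the rows of a matrix $\La$ with negative off--diagonal
entries and vanishing row sums. Because of the factor $1/\eps$, the
index switches on the same scale on which the medium oscillates.

The scalar case $M=1$, $\La=0$ is by now well understood. Convergence
goes back to \cite{LPV}, and the rate $O(\eps^{1/3})$ to \cite{CDI}.
For convex Hamiltonians, after the progress made in \cite{MTY,Co},
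Tran and Yu \cite{TY} reached the optimal rate $O(\eps)$. They cut a
minimizing curve into a few pieces by a topological lemma of Burago
\cite{Bu}, and then reassemble the pieces.

The system \eqref{HJe} was studied by Mitake and Tran \cite{MT}. They
proved that all the components tend to the solution $\ub$ of a single
effective equation, described the initial layer, and obtained the rate
$O(\eps^{1/3})$, with no convexity assumption. As far as we know, this
bound has not been improved, even for two equations with Tonelli
Hamiltonians. The rate $O(\sqrt\eps)$ of Mitake and Ni \cite{MN}
concerns a different regime, where the coupling is of order one and
the cell problems are scalar.

Since switching acts as a noise, it is also natural to look at viscous
equations. There the rate is $O(\sqrt\eps)$ in general \cite{QSTY}, and
$O(\eps\log(1/\eps))$ for quadratic Hamiltonians \cite{LTY}, both being
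optimal. These results rest on ellipticity, which gives regular
correctors, and in the second case on the Hopf--Cole transform. Neither
tool is available for \eqref{HJe}. The surgery of \cite{TY} does not
carry over directly either. Minimizers are now random, and cuts chosen
by looking at a whole trajectory would anticipate the future.

We determine here the optimal rate for \eqref{HJe}. When the $g_i$ are
all equal to the same Lipschitz function, the estimate is
\[
|u_i^\eps(x,t)-\ub(x,t)|\le C\,\eps\,\log\Big(2+\frac t\eps\Big)
\qquad\hbox{for all $x$, $t$, $i$},
\]
and for unequal data a bound of the same order holds once the initial
layer is subtracted, see Theorem \ref{rate}. The logarithm is a true
effect of the coupling. It is already present for two Hamiltonians
that do not depend on $x$, see Theorem \ref{sharp}.

Our starting point is the Lagrangian approach of Mitake, Siconolfi,
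Tran and Yamada \cite{MSTY}. They let $\La$ generate a family of
probability measures on the space of switching paths, and characterize
subsolutions by an estimate involving the expected action of
nonanticipating curves. Minimizing random curves for the evolutionary
problem were later constructed in this frame by Davini, Siconolfi and
Zavidovique \cite{DSZ}.

An estimate in the mean is not enough for our purpose, because we must
choose the subsolution after seeing where the curve goes. Over a time
$T$, the action typically fluctuates by $\sqrt T$, which would only
lead to a rate near $\sqrt\eps$. We show, however, that along a
minimizing random curve of a solution $\bu$, the difference between a
Lipschitz subsolution and $\bu$ drops by more than $a$ with probability
at most $Ce^{-a/C}$, whatever $T$ is, see Theorem \ref{dev}. The reason
is that the process could switch to any index at any moment. This
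forces the whole vector of differences to follow, approximately, the
linear flow of $\La$, which equalizes its components. With this
estimate we can pick single trajectories that are good for polynomially
many subsolutions at once, and cut them as deterministic curves.

Section \ref{setting} contains the assumptions and the known facts we
need, and Section \ref{random} introduces random curves and their
calibration. The deviation estimate is proved in Section
\ref{estimate}. In Section \ref{convergence} we derive the rate and
show that it is optimal. Two standard exponential inequalities are
recalled in the appendix.

\section{Setting of the problem}\label{setting}

Let $M\ge2$. The following conditions are in force in the whole paper.
For every $i$,
\begin{itemize}
\item[{\bf(H1)}] $H_i$ is of class $C^2$ in $\R^N\times\R^N$ and
$\Z^N$--periodic in $x$;
\item[{\bf(H2)}] $D^2_{pp}H_i$ is positive definite at every point;
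\item[{\bf(H3)}] $H_i$ is superlinear in $p$, uniformly in $x$.
\end{itemize}
The Lagrangians $L_i(x,q)=\max_p\,(p\cdot q-H_i(x,p))$ then have the same
three properties. On the coupling matrix we assume
\begin{itemize}
\item[{\bf(H4)}] $\La_{ij}<0$ whenever $i\neq j$;
\item[{\bf(H5)}] $\La\one=0$, where $\one=(1,\dots,1)$.
\end{itemize}
For $M=2$, condition {\bf(H4)} is the usual requirement that the
coupling be monotone and irreducible. For $M\ge3$ it is stronger, see
Remark \ref{final}.

\begin{Notation}
For $\bb\in\R^M$ we put $|\bb|=\max_i|b_i|$ and
$\osc\bb=\max_ib_i-\min_ib_i$. Inequalities in $\R^M$ are componentwise.
The letter $C$ stands for positive constants depending only on the
$H_i$, on $\La$, and on the Lipschitz bounds called $k$ or $\kappa$
below. They never depend on $\eps$ or on the time horizon. Solutions,
subsolutions and supersolutions are meant in the viscosity sense.
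\end{Notation}

The matrices $e^{-s\La}$, $s>0$, are stochastic with positive entries.
In particular they preserve inequalities and do not increase $|\cdot|$.
There is a unique probability vector $\pi$ with $\pi\La=0$, and for some
$c_0>0$
\begin{equation}\label{mix}
|e^{-s\La}\bb-(\pi\cdot\bb)\one|\le Ce^{-c_0s}\osc\bb
\qquad\hbox{for $s\ge0$, $\bb\in\R^M$.}
\end{equation}

We use the standard well--posedness theory, see \cite{EL,IK,MT}.

\begin{Proposition}\label{comparison}
Let $\bw$, $\bv$ be a continuous subsolution and a continuous
supersolution of the system in \eqref{HJe}, both Lipschitz in $x$
uniformly in $t$. If $\bw\le\bv$ at $t=0$, then $\bw\le\bv$ at all later
times. If $\bg=(g_1,\dots,g_M)$ is Lipschitz and $\osc\bg$ is bounded,
then \eqref{HJe} has a unique Lipschitz solution.
\end{Proposition}

Most of the work is done at unit scale, that is, for the system
\begin{equation}\label{HJ}\tag{HJ}
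\partial_tu_i+H_i(x,Du_i)+\La^i\cdot\bu=0,\qquad i=1,\dots,M.
\end{equation}
We denote by $\Sub_\kappa(T)$ the set of subsolutions of \eqref{HJ} whose
components are $\kappa$--Lipschitz in $\R^N\times[0,T]$.

\begin{Lemma}\label{bounds}
{\rm(i)} If $\bw\in\Sub_\kappa(T)$, then $\osc\bw\le C$ and $|\La\bw|\le C$.

{\rm(ii)} If $u_0$ is $k$--Lipschitz, the solution $\bu$ of \eqref{HJ}
with datum $u_0\one$ belongs to $\Sub_\kappa(T)$ for every $T$, with
$\kappa$ depending only on $k$, the $H_i$ and $\La$.
\end{Lemma}

\begin{proof}
The $H_i$ are bounded below, so a bound on the time derivatives gives
$\La^i\cdot\bw\le C$ for all $i$, first a.e.\ and then everywhere. If
$w_i$ is the largest component at a given point, then at that point
\[
\La^i\cdot\bw=\sum_{j\ne i}|\La_{ij}|\,(w_i-w_j)\ge\min_{j\neq i}|\La_{ij}|\,\osc\bw .
\]
This proves (i). In (ii), the functions $(u_0\pm Ct)\one$ are a
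supersolution and a subsolution, and comparison with time translates
gives $|\partial_tu_i|\le C$. The previous argument bounds $\La\bu$, and
{\bf(H3)} then bounds $Du_i$.
\end{proof}

The effective Hamiltonian is given by the next result, see
\cite{MT,DZ}.

\begin{Proposition}
For every $p\in\R^N$ there is a unique number $\Hb(p)$ such that
\[
H_i(x,p+D\chi_i)+\La^i\cdot\chi=\Hb(p),\qquad i=1,\dots,M,
\]
has a periodic Lipschitz solution $\chi=\chi^p$. The function $\Hb$ is
convex and superlinear.
\end{Proposition}

We choose $\chi^p$ with $\chi_1^p(0)=0$. As in Lemma \ref{bounds},
$\chi^p$ and $D\chi^p$ are bounded, locally uniformly in $p$. No
regularity with respect to $p$ will be needed. We call
\[
\bw^p(x,t)=\big(p\cdot x-t\Hb(p)\big)\one+\chi^p(x)
\]
the {\em plane solutions} of \eqref{HJ}.

Let $\Lb$ be the convex conjugate of $\Hb$. The solution of
$\partial_t\ub+\Hb(D\ub)=0$ with a $k$--Lipschitz datum $u_0$ is
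\begin{equation}\label{hopf}
\ub(x,T)=\min_y\Big\{u_0(y)+T\,\Lb\Big(\frac{x-y}T\Big)\Big\}.
\end{equation}

\begin{Remark}\label{hopfrem}
If $y$ is a minimizer in \eqref{hopf} and $q=(x-y)/T$, then $q$
minimizes $\Lb+k|\cdot-q|$. Hence $q\in\partial\Hb(p)$ for some $p$ with
$|p|\le k$. Moreover, for an arbitrary $y$, the inequality
$u_0\le u_0(y)+k|\cdot-y|$ and convex duality give
\begin{equation}\label{hopf2}
\ub(x,T)\le u_0(y)+\max_{|p|\le k}\big\{p\cdot(x-y)-T\Hb(p)\big\}.
\end{equation}
\end{Remark}

\section{Random setting}\label{random}

\subsection{Switching paths}
Following \cite{MSTY}, we work on the space $\D$ of right continuous
paths $\om:[0,+\infty)\to\{1,\dots,M\}$ with left limits, endowed with
its natural filtration $\F_s$. Each path has finitely many jumps in a
bounded interval. We denote the jump times by $\tau_1<\tau_2<\cdots$ and
put $\tau_0=0$.

Let $\Pr_i$ be the law of the Markov chain with generator $-\La$ starting
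at $i$, and $\E_i$ the corresponding expectation. Under $\Pr_i$,
\begin{equation}\label{firstjump}
\Pr_i(\tau_1>s)=e^{-\La_{ii}s},\qquad
\Pr_i\big(\tau_1\in ds,\ \om(\tau_1)=j\big)=|\La_{ij}|\,e^{-\La_{ii}s}\,ds
\end{equation}
for $j\ne i$. If $\tau$ is a constant time or a jump time, the law of
$\om(\tau+\cdot)$ given $\F_\tau$ is $\Pr_{\om(\tau)}$. We refer to this as
the Markov property, see \cite{No}.

\subsection{Calibrated curves}
Curves run backward with respect to the time of the equation. Let
$\bw\in\Sub_\kappa(T)$, $t\le T$, let $\ga$ be an absolutely continuous
curve defined in a subinterval of $[0,t]$, and put $z(s)=(\ga(s),t-s)$.
The {\em gap} of $\bw$ along $\ga$, for the index $i$, is
\[
d_i^{\bw}(s)=L_i(\ga(s),-\dot\ga(s))-\La^i\cdot\bw(z(s))+\frac d{ds}\,w_i(z(s)).
\]

\begin{Lemma}\label{scalar}
Let $\bw,\bu\in\Sub_\kappa(T)$, with $\bu$ a solution.
\begin{itemize}
\item[(i)] Along any curve, $d_i^{\bw}\ge0$ a.e.
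\item[(ii)] If $d_i^{\bu}=0$ a.e.\ along $\ga$, then $|\dot\ga|\le C$ and
$\dot\ga$ is $C$--Lipschitz.
\item[(iii)] For any $(x,t)$ and $i$ there is a curve on $[0,t]$,
starting at $x$, along which $d^{\bu}_i=0$ a.e. It can be chosen as a
Borel function of $(x,t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $w_i$ is a subsolution of the scalar equation with
Hamiltonian $H_i(x,p)+\La^i\cdot\bw(x,t)$, where the last term is
regarded as a given bounded Lipschitz potential. In the same way $u_i$
solves a scalar equation. Item (i), and the existence part of (iii),
are thus the classical Lax--Oleinik formula together with Tonelli's
theorem, see \cite{CS}.

If $d_i^{\bu}=0$, then $L_i(\ga,-\dot\ga)\le C+\kappa(1+|\dot\ga|)$, which
bounds the speed. By (i), $\ga$ minimizes the integral of
$L_i-\La^i\cdot\bu$ with fixed endpoints. The potential being Lipschitz,
we get
\[
\Big|\int D_qL_i(\ga,-\dot\ga)\cdot\dot\varphi\,ds\Big|\le C\int|\varphi|\,ds
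\]
for every test function $\varphi$. So $P=D_qL_i(\ga,-\dot\ga)$ is
$C$--Lipschitz, and the same is true of $\dot\ga=-D_pH_i(\ga,P)$. This is
(ii).

Finally, extend the curves of (iii) as constants after time $t$. By
(i), (ii) and the lower semicontinuity of the action, they form a
compact subset of $C([0,T];\R^N)$ depending upper semicontinuously on
$(x,t)$. A Borel selection therefore exists.
\end{proof}

\subsection{Random curves}
A {\em random curve issued from} $z=(x,t)$ is a measurable map
$X:\D\to C([0,t];\R^N)$ such that $X_0=x$, the curves $X(\om)$ are
equi--Lipschitz, and
\[
\om=\om'\hbox{ in }[0,s)\quad\Longrightarrow\quad X(\om)=X(\om')\hbox{ in }[0,s].
\]
We write $Z_s=(X_s,t-s)$. For $\bw\in\Sub_\kappa(T)$, $T\ge t$, we set
\begin{align*}
\Ga^{\bw}_s&=\Ga_s^{\bw}[X]=\int_0^sd^{\bw}_{\om(r)}(r)\,dr,\\
\Mart^{\bw}_s&=\sum_{0<r\le s}\big(w_{\om(r)}-w_{\om(r-)}\big)(Z_r)
+\int_0^s\La^{\om(r)}\cdot\bw(Z_r)\,dr,
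\end{align*}
the gap being computed along $X(\om)$. The process $\Ga^{\bw}$ is
nondecreasing by Lemma \ref{scalar}, and $\Mart^{\bw}$ is a martingale
by Lemma \ref{expmart}. Integrating between consecutive jumps, we find
\begin{equation}\label{identity}
w_{\om(s)}(Z_s)-w_{\om(0)}(z)+\int_0^sL_{\om(r)}(X_r,-\dot X_r)\,dr
=\Ga^{\bw}_s+\Mart^{\bw}_s .
\end{equation}
In particular
\begin{equation}\label{mean}
w_i(z)+\E_i\Ga_s^{\bw}
=\E_i\Big[\int_0^sL_{\om(r)}(X_r,-\dot X_r)\,dr+w_{\om(s)}(Z_s)\Big].
\end{equation}
Dropping the gap gives the evolutionary form of the estimate for
subsolutions of \cite{MSTY}.

\begin{Definition}
Let $\bu\in\Sub_\kappa(T)$ be a solution. A random curve is
{\em $\bu$--calibrated} if $\Ga^{\bu}$ vanishes identically for every
$\om\in\D$.
\end{Definition}

Calibrated random curves issued from any point exist. As in
\cite{DSZ}, at each time $\tau_n$ one starts following the curve
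selected in Lemma \ref{scalar}\,(iii) for the point $Z_{\tau_n}$ and the
index $\om(\tau_n)$. Along any calibrated random curve
\begin{equation}\label{speed}
|\dot X|\le C,\qquad 0\le\frac d{ds}\Ga_s^{\bw}\le C
\qquad\hbox{for all }\bw\in\Sub_\kappa(T).
\end{equation}

\begin{Notation}
The {\em $j$--branch} of $X$ is the deterministic curve that $X$ assigns
to the constant path $j$. Under $\Pr_j$, $X$ follows its $j$--branch up
to time $\tau_1$.

Given $\om$ and $r\le t$, the {\em continuation} of $X$ along $\om$ at
time $r$ is
\[
X^{\om,r}_s(\om')=X_{r+s}(\om\oplus_r\om'),
\]
where $\om\oplus_r\om'$ equals $\om$ in $[0,r)$ and $\om'(\cdot-r)$
afterwards. It is a random curve issued from $Z_r(\om)$. Since
calibration is required for every path, all continuations of a
calibrated random curve are calibrated.
\end{Notation}

\section{A deviation estimate for subsolutions}\label{estimate}

In this section $\bu\in\Sub_\kappa(T)$ is a solution of \eqref{HJ}, and
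calibrated means $\bu$--calibrated. Our goal is the following.

\begin{Theorem}\label{dev}
Let $\bw\in\Sub_\kappa(T)$, and let $X$ be a calibrated random curve
issued from $(x,T)$. For every index $i$ and every $a\ge0$,
\[
\Pr_i\Big((\bw-\bu)_{\om(T)}(X_T,0)\le(\bw-\bu)_i(x,T)-a\Big)\le Ce^{-a/C},
\]
where $C$ depends only on $\kappa$, the $H_i$ and $\La$.
\end{Theorem}

By \eqref{identity}, the increment of $\bw-\bu$ along $X$ is the sum of
the gap $\Ga^{\bw}$ and a martingale whose jumps are bounded by
\[
\Delta_s=\osc\,(\bw-\bu)(Z_s).
\]
We must therefore show that the gap controls $\int\Delta_s^2\,ds$. The
difficulty is that there is no such inequality at a fixed time. The gap
is sensitive to the gradient of the running component of $\bw-\bu$,
while $\Delta_s$ compares the values of different components. We will
recover the inequality in an averaged form.

The first lemma is obtained with the variations commonly used to prove
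semiconcavity. What matters is that the vector $p$ does not depend on
$\bw$.

\begin{Lemma}\label{expansion}
Let $X$ be a calibrated random curve issued from $z=(x,t)$, with
$t\ge2$. Let $\ga$ be its $j$--branch and $p=D_qL_j(x,-\dot\ga(0))$. Then
\begin{multline*}
w_j(x+y,t+\theta)-w_j(z)\\
\le p\cdot y-\theta\big(H_j(x,p)+\La^j\cdot\bw(z)\big)
+C\big(|y|^2+\theta^2+\E_j\Ga_2^{\bw}\big)
\end{multline*}
for all $\bw\in\Sub_\kappa(T)$, $y\in\R^N$ and $|\theta|\le1$ with
$t+\theta\le T$.
\end{Lemma}

\begin{proof}
We first show, using only $t\ge1$, that
\begin{equation}\label{space}
w_j(x+y,t)-w_j(z)\le p\cdot y+C|y|^2+\E_j\Ga_1^{\bw}.
\end{equation}
Since $|p|\le C$, we may assume $|y|\le1$. For a real Lipschitz function
$\varphi$ vanishing for $s\ge1$, put
\[
Q(\varphi)=\E_j\int_0^1\big(\varphi\,D_xL_{\om(s)}-\dot\varphi\,D_qL_{\om(s)}\big)(X_s,-\dot X_s)\,ds .
\]
The random curve $X+\varphi y$ meets $X$ at time $1$. We write
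\eqref{mean} with $s=1$ for both curves, drop the gap of $X+\varphi y$,
and expand the Lagrangians to second order. This gives
\begin{equation}\label{variation}
w_j(x+\varphi(0)y,t)-w_j(z)\le Q(\varphi)\cdot y+C_\varphi|y|^2+\E_j\Ga_1^{\bw},
\end{equation}
where $C_\varphi$ also depends on the Lipschitz constant of $\varphi$.
Taking $\bw=\bu$ and $y$ small, we see that $Q(\varphi)=0$ whenever
$\varphi(0)=0$. So $Q$ has the same value on all the functions
$\varphi_r(s)=(1-s/r)^+$, $0<r\le1$. As $r\to0$, the probability that
$\om=j$ and $X=\ga$ in $[0,r]$ tends to $1$. Since $\ga$ is $C^1$, it
follows that $Q(\varphi_r)\to p$. Thus $Q(\varphi_1)=p$, and
\eqref{variation} with $\varphi=\varphi_1$ is \eqref{space}.

Put $q=\dot\ga(0)$, so that
\begin{equation}\label{fenchel}
p\cdot q+L_j(x,-q)=-H_j(x,p).
\end{equation}
If $\theta>0$, Lemma \ref{scalar}\,(i) along the segment
$s\mapsto x+y+sq$ gives
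\[
w_j(x+y,t+\theta)\le w_j(x+y+\theta q,t)
+\theta\big(L_j(x,-q)-\La^j\cdot\bw(z)\big)+C(|y|^2+\theta^2).
\]
The assertion follows from \eqref{space}, with $y+\theta q$ in place of
$y$, and \eqref{fenchel}.

Let now $\theta=-r<0$. Let $X'$ be the continuation of $X$ along the
constant path $j$ at time $r$, which is issued from $z'=(\ga(r),t-r)$.
Its $j$--branch is $\ga(r+\cdot)$, so the corresponding vector $p'$
satisfies $|p'-p|\le Cr$ by Lemma \ref{scalar}\,(ii). The event
$\{\tau_1>r\}$ has $\Pr_j$--probability at least $e^{-\La_{jj}}$. Hence, by
the Markov property,
\[
\int_0^rd_j^{\bw}\,ds+\E_j\Ga_1^{\bw}[X']\le C\,\E_j\Ga_2^{\bw}[X],
\]
where $d^{\bw}_j$ is computed along $\ga$. By the definition of the gap,
\[
w_j(z')-w_j(z)\le\int_0^rd_j^{\bw}\,ds-r\big(L_j(x,-q)-\La^j\cdot\bw(z)\big)+Cr^2 .
\]
We have $x+y-\ga(r)=y-rq+O(r^2)$, so \eqref{space} applied to $X'$ yields
\[
w_j(x+y,t-r)-w_j(z')\le p\cdot(y-rq)+C(|y|^2+r^2)+\E_j\Ga_1^{\bw}[X'] .
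\]
Combining the last three inequalities with \eqref{fenchel} completes
the proof.
\end{proof}

Using \eqref{mix}, we fix an integer $S\ge1$, depending only on $\La$,
such that
\begin{equation}\label{defS}
\osc\big(e^{-S\La}\bb\big)\le\tfrac18\osc\bb\qquad\hbox{for all }\bb\in\R^M .
\end{equation}
The next lemma says that if the expected gap is small, then along a
branch the whole vector $\bw-\bu$ almost solves $\dot\bff=\La\bff$.

\begin{Lemma}\label{ode}
Let $\bw\in\Sub_\kappa(T)$, and let $X$ be a calibrated random curve
issued from $(x,t)$, with $t\ge S+2$. Let $\ga$ be its $i$--branch and
$\bff(s)=(\bw-\bu)(\ga(s),t-s)$. Then
\[
\big|\bff(0)-e^{-b\La}\bff(b)\big|\le C\big(\E_i\Ga^{\bw}_{S+2}\big)^{1/2}
\qquad\hbox{for all }b\in[0,S].
\]
\end{Lemma}

\begin{proof}
Put $z(s)=(\ga(s),t-s)$ and $G=\E_i\Ga^{\bw}_{S+2}$. For $s\in[0,S]$, let
$X^s$ be the continuation of $X$ along the constant path $i$ at time
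$s$, and set
\[
m_j(s)=\E_j\Ga_2^{\bw}[X^s],\qquad m(s)=\sum_{j=1}^Mm_j(s).
\]
By \eqref{firstjump} and the Markov property, used at time $s$ and at
time $\tau_1$ respectively,
\[
e^{-\La_{ii}s}m_i(s)\le G,\qquad
\sum_{j\ne i}\int_0^S|\La_{ij}|\,e^{-\La_{ii}s}\,m_j(s)\,ds\le G .
\]
Thanks to {\bf(H4)}, we deduce
\begin{equation}\label{mint}
\int_0^Sm(s)\,ds\le CG .
\end{equation}

Write $\mathbf W(s)=\bw(z(s))$ and $\mathbf U(s)=\bu(z(s))$. Take
$0<\eta\le1$ with $2\eta\le b$, and $s\in[\eta,b-\eta]$. For each $j$ we
apply Lemma \ref{expansion} to $X^s$ twice: to $\bw$ at the point
$z(s\pm\eta)$, and to $\bu$, whose gap is zero, at the point
$z(s\mp\eta)$. The vector $p$ is the same in both inequalities. When we
add them, the terms containing $H_j$ cancel, and
\[
p\cdot\big(\ga(s+\eta)+\ga(s-\eta)-2\ga(s)\big)\le C\eta^2
\]
by Lemma \ref{scalar}\,(ii). We get, for both choices of the sign,
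\begin{equation}\label{threepoint}
\frac{\mathbf W(s\pm\eta)-\mathbf W(s)}\eta+\frac{\mathbf U(s\mp\eta)-\mathbf U(s)}\eta
\mp\La\bff(s)\le C\Big(\eta+\frac{m(s)}\eta\Big)\one .
\end{equation}

A difference quotient is an average of the derivative, and
$s\mapsto e^{-s\La}$ is Lipschitz. So for any $C$--Lipschitz function
$\mathbf h:[0,b]\to\R^M$,
\[
\int_\eta^{b-\eta}e^{-s\La}\,\frac{\mathbf h(s\pm\eta)-\mathbf h(s)}\eta\,ds
=\pm\int_0^be^{-s\La}\,\dot{\mathbf h}(s)\,ds+O(\eta).
\]
We multiply \eqref{threepoint} by the stochastic matrix $e^{-s\La}$ and
integrate over $[\eta,b-\eta]$. Using the last formula for $\mathbf W$ and
$\mathbf U$, the boundedness of $\La\bff$, and \eqref{mint}, we find
\[
\pm\int_0^be^{-s\La}\big(\dot\bff-\La\bff\big)\,ds\le C\Big(\eta+\frac G\eta\Big)\one .
\]
This also holds when $b<2\eta$, since the integrand is bounded. The
integral equals $e^{-b\La}\bff(b)-\bff(0)$. As $G\le C$ by \eqref{speed},
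optimizing over $\eta\in(0,1]$ gives the assertion.
\end{proof}

We now let the path jump.

\begin{Proposition}\label{contraction}
Let $\bw\in\Sub_\kappa(T)$, and let $X$ be a calibrated random curve
issued from $(x,t)$, with $t\ge2S+2$. Then for every $i$
\[
\Delta_0^2\le\frac1{16}\,\E_i\Delta_S^2+C\,\E_i\Ga^{\bw}_{2S+2}.
\]
\end{Proposition}

\begin{proof}
Fix $n_0$, depending only on $\La$, such that the event
$E=\{\tau_{n_0+1}>S\}$ has $\Pr_i$--probability at least $1/2$. Set
\[
R_n(\om)=\E_{\om(\tau_n)}\Ga^{\bw}_{S+2}[X^{\om,\tau_n}]\quad\hbox{if }\tau_n\le S,
\qquad R_n(\om)=0\quad\hbox{otherwise}.
\]
The Markov property gives $\E_iR_n\le\E_i\Ga^{\bw}_{2S+2}$.

The vector $\bF(s)=(\bw-\bu)(Z_s)$ is continuous in $s$. Between $\tau_n$
and $\tau_{n+1}$, the curve $X(\om)$ runs along the $\om(\tau_n)$--branch
of $X^{\om,\tau_n}$. Writing $\sigma_n=\min\{\tau_n,S\}$, we thus have by
Lemma \ref{ode}
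\[
\big|e^{-\sigma_n\La}\bF(\sigma_n)-e^{-\sigma_{n+1}\La}\bF(\sigma_{n+1})\big|\le C\sqrt{R_n}.
\]
On $E$, summing over $n\le n_0$ bounds $|\bF(0)-e^{-S\La}\bF(S)|$. By
\eqref{defS} we obtain
\[
\Delta_0^2\le\Big(\frac18\Delta_S+C\sum_{n=0}^{n_0}\sqrt{R_n}\Big)^2
\le\frac1{32}\Delta_S^2+C\sum_{n=0}^{n_0}R_n\qquad\hbox{on }E.
\]
Since $\Delta_0$ is deterministic, it remains to integrate over $E$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dev}}]
Put $\Ga=\Ga^{\bw}$, $\Mart=\Mart^{\bw}-\Mart^{\bu}$ and
$V_s=\int_0^s\Delta_r^2\,dr$. By \eqref{identity}, the event in the
statement is $\{\Ga_T+\Mart_T\le-a\}$.

Let $\ell=2S+3$. For the integers $n\ge0$ with $n+\ell\le T$, define
\[
\xi_n=V_{n+1}-V_n,\qquad
\zeta_n=\frac1{16}\,(V_{n+S+1}-V_{n+S})+C_1(\Ga_{n+\ell}-\Ga_n),
\]
where $C_1$ is the constant of Proposition \ref{contraction}. These
variables are $\F_{n+\ell}$--measurable, and take values in $[0,C]$ by
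Lemma \ref{bounds} and \eqref{speed}. For $s\in[n,n+1]$, Proposition
\ref{contraction} applied to $X^{\om,s}$ and the Markov property give
\[
\Delta_s^2\le\E_i\Big[\frac1{16}\Delta^2_{s+S}+C_1(\Ga_{s+2S+2}-\Ga_s)\,\Big|\,\F_s\Big].
\]
Conditioning on $\F_n$ and integrating in $s$, we get
$\E_i[\xi_n\,|\,\F_n]\le\E_i[\zeta_n\,|\,\F_n]$. By Lemma \ref{expsum},
outside an event of probability at most $Ce^{-a/C}$,
\[
V_T-C\le\sum_n\xi_n\le2\sum_n\zeta_n+a\le\frac18V_T+2\ell C_1\Ga_T+a .
\]
(The sums are empty if $T<\ell$.) So there is a constant $K$ such that,
outside that event,
\begin{equation}\label{VG}
V_T\le K(\Ga_T+a+1).
\end{equation}

By Lemma \ref{expmart} with $\bF(s)=(\bw-\bu)(Z_s)$, we have
$\E_i\exp(-\beta\Mart_T-C_2\beta^2V_T)\le1$ for $0<\beta\le1$. We choose
$\beta=\min\{1,1/(C_2K)\}$. Outside an event of probability at most
$e^{-\beta a}$, it follows that
\[
-\Mart_T\le\frac{V_T}K+a .
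\]
Together with \eqref{VG}, this gives $\Ga_T+\Mart_T\ge-2a-1$ with
probability at least $1-Ce^{-a/C}$. Since $a\ge0$ is arbitrary, the
theorem follows after enlarging $C$.
\end{proof}

\section{The rate of convergence}\label{convergence}

Let the $g_i$ be $k$--Lipschitz, with $\osc\bg\le k$ in $\R^N$. We put
$\gb=\pi\cdot\bg$, and denote by $\bu^\eps$ the solution of \eqref{HJe}.
Our main result is:

\begin{Theorem}\label{rate}
Let $\ub$ solve $\partial_t\ub+\Hb(D\ub)=0$ with datum $\gb$. There is a
constant $C$, depending only on the $H_i$, $\La$ and $k$, such that
\[
\Big|\bu^\eps(x,t)-\ub(x,t)\one-\big(e^{-t\La/\eps}\bg(x)-\gb(x)\one\big)\Big|
\le C\eps\log\frac{2+t}\eps
\]
for all $\eps\in(0,1]$, $x\in\R^N$, $t\ge0$. If all the $g_i$ coincide,
then
\begin{equation}\label{equal}
|\bu^\eps(x,t)-\ub(x,t)\one|\le C\eps\log\Big(2+\frac t\eps\Big).
\end{equation}
\end{Theorem}

We first work at unit scale. Until the proof of the theorem, $u_0$ is a
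$k$--Lipschitz function, $\bu$ is the solution of \eqref{HJ} with datum
$u_0\one$, and $\ub$ is given by \eqref{hopf}. The bound from below comes
from testing one random curve against many plane solutions.

\begin{Proposition}\label{lower}
For all $x$, $i$ and $T\ge2$ we have $u_i(x,T)\ge\ub(x,T)-C\log T$.
\end{Proposition}

\begin{proof}
Let $X$ be a $\bu$--calibrated random curve issued from $(x,T)$. Take a
$1/T$--dense subset of the ball $\{|p|\le k\}$ with at most $CT^N$
points, and apply Theorem \ref{dev} to $\bw^p$ for each $p$ in this set.
If $a=C\log T$ with $C$ large, the probabilities of the exceptional
events add up to less than $1$. So some $\om$ lies in none of them. With
$y=X_T(\om)$, this means that
\[
u_i(x,T)\ge u_0(y)+p\cdot(x-y)-T\Hb(p)-C\log T
\]
for all the selected $p$. Since $|x-y|\le CT$ and $\Hb$ is locally
Lipschitz, the inequality extends to all $|p|\le k$, with a larger $C$.
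We conclude by \eqref{hopf2}.
\end{proof}

For the bound from above, we exchange the roles: the curve will be
calibrated by a plane solution. Let $\bc$ be the solution of \eqref{HJ}
with datum $(k+1)|x|\one$. For $|p|\le k+1$ we set
\[
h_p(x,t)=c_1(x,t)-p\cdot x+t\Hb(p).
\]

\begin{Lemma}\label{cone}
The function $h_p$ is $C$--Lipschitz, $h_p\ge-C$, and
\[
h_p(x+x',t+t')\le h_p(x,t)+h_p(x',t')+C .
\]
\end{Lemma}

\begin{proof}
The first property comes from Lemma \ref{bounds}, and the second from
the comparison of $\bc$ with $\bw^p-C\one$. By periodicity and comparison,
$|\bc(y+m,t)-\bc(y,t)|\le(k+1)|m|$ for all $m\in\Z^N$. Let $m$ be a
lattice point nearest to $x$. Using Lemma \ref{bounds} again, we deduce
\[
c_i(y,t)\le c_1(x,t)+(k+1)|y-m|+C\qquad\hbox{for all $y$, $i$}.
\]
By comparison, $c_i(y,t+t')\le c_1(x,t)+c_i(y-m,t')+C$. It suffices to
take $i=1$ and $y=x+x'$.
\end{proof}

\begin{Lemma}\label{goodpath}
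For every $|p|\le k+1$ and every integer $R\ge2$, there is a
$C$--Lipschitz curve $\xi:[0,R]\to\R^N$ with
\[
h_p\big(\xi(r)-\xi(s),\,s-r\big)\le C\log R\qquad\hbox{for all }0\le r\le s\le R .
\]
\end{Lemma}

\begin{proof}
Let $X$ be a $\bw^p$--calibrated random curve issued from $(0,R)$. Fix
integers $0\le r<s\le R$ and $m\in\Z^N$. A time translation changes
$\bw^p$ only by a constant. Hence the continuation $X^{\om,r}$,
restricted to $[0,s-r]$, can be viewed as a $\bw^p$--calibrated random
curve issued from $(X_r(\om),s-r)$. We apply Theorem \ref{dev} to it,
with $\bw^p$ as the solution and $\bc(\cdot-m,\cdot)$ as the subsolution.
By the Markov property, and since $\osc\bc$ and $\chi^p$ are bounded,
\begin{equation}\label{triple}
c_1(X_r-m,s-r)-p\cdot(X_r-X_s)+(s-r)\Hb(p)\le(k+1)|X_s-m|+a+C
\end{equation}
outside an event of $\Pr_1$--probability at most $Ce^{-a/C}$.

The curve stays in a ball of radius $CR$. There are at most $CR^{N+2}$
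triples $(r,s,m)$ with $m$ within distance $\sqrt N$ of that ball. If
$a=C\log R$ with $C$ large, some $\om$ therefore satisfies \eqref{triple}
for all of them. We put $\xi=X(\om)$. Choosing $m$ nearest to $\xi(s)$
gives the assertion for integers $r<s$. The general case follows
because $h_p$ and $\xi$ are Lipschitz and $h_p(0,0)=0$.
\end{proof}

Lemmas \ref{cone} and \ref{goodpath} are deterministic statements, so
we are free to cut $\xi$ wherever we wish. We do it in the spirit of
\cite{Bu,TY}, by means of the following result.

\begin{Theorem}[Stromquist--Woodall \cite{SW}]\label{cut}
Given $n$ nonatomic Borel probability measures on a compact interval
and $\theta\in[0,1]$, there is a union of at most $n$ intervals to which
each of the measures gives mass $\theta$.
\end{Theorem}

\begin{Proposition}\label{upper}
For all $x$, $i$ and $T\ge2$ we have $u_i(x,T)\le\ub(x,T)+C\log T$.
\end{Proposition}

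\begin{proof}
Let $y$ be a minimizer in \eqref{hopf} and $q=(x-y)/T$. By Remark
\ref{hopfrem}, $q\in\partial\Hb(p)$ with $|p|\le k$, so that
$\Lb(q)=p\cdot q-\Hb(p)$. Comparing $\bu$ with a lattice translate of
$\bc$, we get
\[
u_i(x,T)\le u_0(y)+c_1(Tq,T)+C=\ub(x,T)+h_p(Tq,T)+C .
\]
We thus have to prove that
\begin{equation}\label{goal}
h_p(Tq,T)\le C\log T .
\end{equation}

Let $R=\lceil T\rceil^3$. For each unit vector $e$, put $p_e=p+e/T$, let
$\xi_e$ be the curve given by Lemma \ref{goodpath} for $p_e$, and let
$q_e=(\xi_e(0)-\xi_e(R))/R$. Since $h_p\ge-C$ and $q\in\partial\Hb(p)$,
\[
C\log T\ge(h_{p_e}-h_p)(Rq_e,R)
=R\Big(\Hb(p_e)-\Hb(p)-\frac{e\cdot q_e}T\Big)\ge\frac RT\,e\cdot(q-q_e).
\]
Hence $e\cdot q\le e\cdot q_e+C/T$ for every $e$. By separation, $q$ is
within distance $C/T$ of the convex hull of the $q_e$. Carath\'eodory's
theorem then provides unit vectors $e_0,\dots,e_N$ and weights
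$\alpha_l\ge0$ with
\begin{equation}\label{cara}
\sum_{l=0}^N\alpha_l=1,\qquad\Big|Tq-\sum_{l=0}^N\alpha_lTq_{e_l}\Big|\le C .
\end{equation}

Fix $l$ and write $\xi=\xi_{e_l}=(\xi^1,\dots,\xi^N)$. Consider on $[0,R]$
the measures $ds$ and $(C+\dot\xi^\nu)\,ds$, $\nu=1,\dots,N$, with $C$
larger than the speed of $\xi$. We normalize them and apply Theorem
\ref{cut} with $\theta=\alpha_lT/R$. This gives at most $N+1$
nonoverlapping intervals $[r_n,s_n]$ with
\[
\sum_n(s_n-r_n)=\alpha_lT,\qquad\sum_n\big(\xi(r_n)-\xi(s_n)\big)=\alpha_lTq_{e_l}.
\]
Each has length at most $T$, and $|p_{e_l}-p|=1/T$. So $h_p$ and
$h_{p_{e_l}}$ differ by at most $C$ at the point
$(\xi(r_n)-\xi(s_n),s_n-r_n)$, and by Lemma \ref{goodpath} the value of
$h_p$ there is at most $C\log T$.

Letting $l$ vary, we have at most $(N+1)^2$ such points, and their sum
is $\big(\sum_l\alpha_lTq_{e_l},T\big)$. Now \eqref{goal} follows from Lemma
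\ref{cone} and \eqref{cara}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{rate}}]
Assume first that $g_i=\gb$ for all $i$. The function
$\eps^{-1}\bu^\eps(\eps x,\eps t)$ solves \eqref{HJ} with the
$k$--Lipschitz datum $\eps^{-1}\gb(\eps x)\one$, and the effective
solution scales in the same way. For $t\ge2\eps$, \eqref{equal} is given
by Propositions \ref{lower} and \ref{upper}. For $t\le2\eps$, it holds
because both functions are within $Ct$ of the datum.

In the general case, the components of $e^{-t\La/\eps}\bg$ are
$k$--Lipschitz in $x$. So $e^{-t\La/\eps}\bg\pm Ct\one$ are a
supersolution and a subsolution of \eqref{HJe}. If $\bv^\eps$ denotes the
solution with datum $\gb\one$, we therefore have
\[
|\bu^\eps-e^{-t\La/\eps}\bg|+|\bv^\eps-\gb\one|+|\ub-\gb|\le Ct .
\]
This proves the estimate for $t\le t_\eps:=c_0^{-1}\eps\log(2/\eps)$. For
$t\ge t_\eps$, \eqref{mix} gives $|e^{-t\La/\eps}\bg-\gb\one|\le C\eps$. In
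particular $|\bu^\eps-\bv^\eps|\le Ct_\eps$ at time $t_\eps$, and at all
later times by comparison. We conclude by applying \eqref{equal} to
$\bv^\eps$.
\end{proof}

We end by showing that the rate cannot be improved.

\begin{Theorem}\label{sharp}
Let $N\ge1$, $M=2$, $\La_{12}=\La_{21}=-1$, and
\[
H_1(p)=\tfrac12|p|^2+p_1,\qquad H_2(p)=\tfrac12|p|^2-p_1,\qquad g_1(x)=g_2(x)=|x_1|.
\]
Then for $i=1,2$ and all $\eps,t>0$
\[
u_i^\eps(0,t)-\ub(0,t)\ge\frac\eps{24}\log\Big(1+\frac t{36\,\eps}\Big)-\eps .
\]
\end{Theorem}

\begin{proof}
The cell problem has constant solutions, and $\Hb(p)=|p|^2/2$. Thus
$\ub(0,t)=0$. By scaling we may take $\eps=1$. Put $\tau=t+36$,
$\psi(r)=\frac12\sqrt{1+r^2}$, and
\begin{gather*}
W(y,t)=\frac1{24}\log\frac\tau{36}+\psi\Big(\frac y{\sqrt\tau}\Big)-1,\\
w_1(x,t)=W(x_1-\tfrac12,t),\qquad w_2(x,t)=W(x_1+\tfrac12,t).
\end{gather*}
Evaluated on $\bw$, the left--hand sides of the two equations in
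\eqref{HJ} are
\[
W_t+\tfrac12W_y^2-\big(W(y\pm1,t)-W(y,t)\mp W_y\big),\qquad y=x_1\mp\tfrac12 .
\]
We use Taylor's formula and $|\psi'''|\le3/2$. With $r=y/\sqrt\tau$,
these expressions multiplied by $\tau$ do not exceed
\[
\frac1{24}-\frac{r\psi'}2+\frac{(\psi')^2}2-\frac{\psi''}2+\frac1{4\sqrt\tau}
\le\frac1{12}-\frac{r^2}{8(1+r^2)^{1/2}}-\frac1{4(1+r^2)^{3/2}} .
\]
Considering separately $|r|\ge1$ and $|r|\le1$, we see that the
right--hand side is at most $\frac1{12}-\frac1{8\sqrt2}<0$. So $\bw$ is a
subsolution. Since $w_i(x,0)\le|x_1|$, Proposition \ref{comparison} gives
$u^1_i(0,t)\ge w_i(0,t)\ge\frac1{24}\log(\tau/36)-1$.
\end{proof}

\begin{Remark}\label{final}
Theorem \ref{rate} fails if {\bf(H2)} is weakened to convexity. In the
previous example, replace $\frac12|p|^2$ by $((|p|-2)^+)^3$. Then
$\ub(x,t)=|x_1|$, while
\[
u_i^\eps(x,t)=\E_i\Big|x_1+\eps\int_0^{t/\eps}(-1)^{\om(s)}\,ds\Big| .
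\]
At $(0,1)$ this is of order $\sqrt\eps$, by the central limit theorem.

The full strength of {\bf(H4)} is needed in \eqref{mint}. We do not know
whether the theorem remains true for $M\ge3$ when $\La$ is irreducible
but has some vanishing off--diagonal entries.
\end{Remark}

\appendix

\section{Exponential inequalities}

Both lemmas are standard. We include the short arguments to make the
dependence of the constants clear. For the martingale calculus of jump
processes we refer to \cite{Br}.

\begin{Lemma}\label{expmart}
Let $\bF$ be a continuous adapted process with values in $\R^M$ and
$\osc\bF\le B$. Then
\[
\Mart_s=\sum_{0<r\le s}\big(F_{\om(r)}(r)-F_{\om(r-)}(r)\big)+\int_0^s\La^{\om(r)}\cdot\bF(r)\,dr
\]
is a $\Pr_i$--martingale. There is $C_2$, depending only on $B$ and $\La$,
such that
\[
\E_i\exp\Big(-\beta\Mart_s-C_2\beta^2\int_0^s(\osc\bF(r))^2\,dr\Big)\le1
\qquad\hbox{for }0<\beta\le1 .
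\]
\end{Lemma}

\begin{proof}
The processes $J_j(r)=F_j(r)-F_{\om(r-)}(r)$ are bounded and predictable,
and jumps to an index $j\ne\om(r-)$ have intensity $|\La_{\om(r-)j}|$. By
{\bf(H5)}, $\Mart$ is the compensated sum of the $J_j$ over the jumps,
hence a martingale. The stochastic exponential of the compensated sum
of the $e^{-\beta J_j}-1$ is
\[
\exp\Big(-\beta\Mart_s-\int_0^s\sum_{j\ne\om(r)}|\La_{\om(r)j}|\,
\big(e^{-\beta J_j}-1+\beta J_j\big)\,dr\Big).
\]
It is a positive local martingale, so its mean is at most $1$. Finally,
$e^{-\beta J_j}-1+\beta J_j\le e^B\beta^2(\osc\bF)^2$.
\end{proof}

\begin{Lemma}\label{expsum}
Let $\ell\ge1$ be an integer, and let $\xi_n$, $\zeta_n$ be finite
sequences of $\F_{n+\ell}$--measurable variables with values in $[0,B]$.
If $\E_i[\xi_n\,|\,\F_n]\le\E_i[\zeta_n\,|\,\F_n]$ for every $n$, then for
$a\ge0$
\[
\Pr_i\Big(\sum_n\xi_n>2\sum_n\zeta_n+a\Big)\le\ell\,e^{-a/(5B\ell)} .
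\]
\end{Lemma}

\begin{proof}
Put $\beta=1/(5B)$ and $Y_n=\xi_n-2\zeta_n$. We have $|\beta Y_n|\le1$ and
$Y_n^2\le B\xi_n+4B\zeta_n$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E_i\big[e^{\beta Y_n}\,\big|\,\F_n\big]\le1+(5B\beta^2-\beta)\,\E_i[\zeta_n\,|\,\F_n]=1 .
\]
By successive conditioning, $\exp(\beta\sum Y_n)$ has mean at most $1$
when the sum is restricted to one residue class modulo $\ell$. If the
full sum exceeds $a$, one of these $\ell$ sums exceeds $a/\ell$, and
Markov's inequality gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} P. Br\'emaud, {\em Point Processes and Queues: Martingale
Dynamics}, Springer, 1981.

\bibitem{Bu} D. Burago, {\em Periodic metrics}, Adv. Soviet Math. 9
(1992), 205--210.

\bibitem{CS} P. Cannarsa, C. Sinestrari, {\em Semiconcave Functions,
Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CDI} I. Capuzzo-Dolcetta, H. Ishii, {\em On the rate of
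convergence in homogenization of Hamilton--Jacobi equations}, Indiana
Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{Co} W. Cooperman, {\em A near-optimal rate of periodic
homogenization for convex Hamilton--Jacobi equations}, Arch. Ration.
Mech. Anal. 245 (2022), 809--817.

\bibitem{DSZ} A. Davini, A. Siconolfi, M. Zavidovique, {\em Random
Lax--Oleinik semigroups for Hamilton--Jacobi systems}, J. Math. Pures
Appl. 120 (2018), 294--333.

\bibitem{DZ} A. Davini, M. Zavidovique, {\em Aubry sets for weakly
coupled systems of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 46
(2014), 3361--3389.

\bibitem{EL} H. Engler, S. M. Lenhart, {\em Viscosity solutions for
weakly coupled systems of Hamilton--Jacobi equations}, Proc. London
Math. Soc. 63 (1991), 212--240.

\bibitem{IK} H. Ishii, S. Koike, {\em Viscosity solutions for monotone
systems of second-order elliptic PDEs}, Comm. Partial Differential
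Equations 16 (1991), 1095--1128.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan,
{\em Homogenization of Hamilton--Jacobi equations}, unpublished, 1987.

\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, {\em Sharp global and almost
everywhere convergence rates for periodic homogenization of viscous
quadratic Hamilton--Jacobi equations}, arXiv:2604.19948.

\bibitem{MN} H. Mitake, P. Ni, {\em Rate of convergence for
homogenization of nonlinear weakly coupled Hamilton--Jacobi systems},
J. Differential Equations 440 (2025), 113442.

\bibitem{MSTY} H. Mitake, A. Siconolfi, H. V. Tran, N. Yamada,
{\em A Lagrangian approach to weakly coupled Hamilton--Jacobi systems},
SIAM J. Math. Anal. 48 (2016), 821--846.

\bibitem{MT} H. Mitake, H. V. Tran, {\em Homogenization of weakly
coupled systems of Hamilton--Jacobi equations with fast switching
rates}, Arch. Ration. Mech. Anal. 211 (2014), 733--769.

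\bibitem{MTY} H. Mitake, H. V. Tran, Y. Yu, {\em Rate of convergence in
periodic homogenization of Hamilton--Jacobi equations: the convex
setting}, Arch. Ration. Mech. Anal. 233 (2019), 901--934.

\bibitem{No} J. R. Norris, {\em Markov Chains}, Cambridge University
Press, 1997.

\bibitem{QSTY} J. Qian, T. Sprekeler, H. V. Tran, Y. Yu, {\em Optimal
rate of convergence in periodic homogenization of viscous
Hamilton--Jacobi equations}, Multiscale Model. Simul. 22 (2024),
1558--1584.

\bibitem{SW} W. Stromquist, D. R. Woodall, {\em Sets on which several
measures agree}, J. Math. Anal. Appl. 108 (1985), 241--248.

\bibitem{TY} H. V. Tran, Y. Yu, {\em Optimal convergence rate for
periodic homogenization of convex Hamilton--Jacobi equations},
arXiv:2112.06896.

\end{thebibliography}

\end{document}
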